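\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{\textsf{#1}}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{Three Slopes Are Necessary and Sufficient for 1-Bend Drawings of Subcubic 1-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Three Slopes for Subcubic 1-Planar Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that every subcubic $1$-planar graph has a $1$-planar drawing with at most one bend per edge, at most $3$ slopes, and vertex and crossing resolution at least $\pi/3$. Previously, $4$ slopes and resolution $\pi/4$ were known for $3$-connected cubic graphs. We also construct $3$-connected cubic $1$-planar graphs that need $3$ slopes whichever $1$-planar embedding is chosen. The $1$-bend $1$-planar slope number of the class of subcubic $1$-planar graphs is therefore exactly $3$. This answers two questions of Kindermann, Montecchiani, Schlipf, and Schulz.
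\end{abstract}

\section{Introduction}\label{sec:intro}

A drawing of a graph is \emph{$1$-planar} if no edge carries more than one crossing, and a graph is $1$-planar if it has such a drawing. These graphs go back to Ringel~\cite{Ringel}; see~\cite{KLM} for a survey. We consider $1$-planar drawings whose edges are polylines with at most one bend. We determine how many slopes such drawings need in the worst case when the graph is \emph{subcubic}, that is, has maximum degree at most~$3$.

\paragraph{Related work.}
The \emph{$k$-bend $1$-planar slope number} of a graph is the least number of slopes in a $1$-planar drawing with at most $k$ bends per edge. For a class of graphs, we take the maximum over its members. The \emph{vertex resolution} and the \emph{crossing resolution} of a drawing are the smallest angles formed at a vertex and at a crossing. The planar version of the problem has been studied in depth. For instance, a planar graph of maximum degree $\Delta\ge4$ has a planar $1$-bend drawing with $\Delta-1$ slopes~\cite{ABLM}.

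Kindermann, Montecchiani, Schlipf, and Schulz~\cite{KMSS} proved that $3$-connected cubic $1$-planar graphs have $1$-bend $1$-planar drawings with $4$ slopes and resolution $\pi/4$. They also proved that $2$ slopes suffice for all subcubic $1$-planar graphs if two bends are allowed. Their lower bound of $3$ slopes for one bend holds for a fixed embedding, namely the planar embedding of $K_4$. It does not survive a change of embedding, since $K_4$ has a $1$-bend drawing with $2$ slopes and one crossing. They asked whether their upper bound extends to all subcubic $1$-planar graphs, and whether their lower bound holds without fixing the embedding.

For larger degrees, Argyriou et al.~\cite{Argyriou} studied orthogonal drawings of $1$-planar graphs with $\Delta\le4$. Recently, Bekos et al.~\cite{Bekos} showed that $\Delta$ slopes and two bends per edge suffice for $2$-connected $1$-planar graphs.

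\paragraph{Our contribution.}
We answer both questions of~\cite{KMSS} positively, with matching bounds.

In Section~\ref{sec:upper}, we draw every subcubic $1$-planar graph with one bend per edge, $3$ slopes, and resolution $\pi/3$ (Theorem~\ref{thm:upper}). As in~\cite{KMSS}, the embedding may change. We use an $st$-ordering of a planar skeleton in which each crossing is replaced by a quadrilateral, an idea from visibility representations~\cite{Brandenburg,Evans}. We also remove crossings by flipping parts of a drawing, as in~\cite{KMSS,Bekos}. The main new step is the choice of the ordering.

In Section~\ref{sec:lower}, we construct $3$-connected cubic $1$-planar graphs that have no $1$-bend $1$-planar drawing with $2$ slopes (Theorem~\ref{thm:lower}). In particular, the second bend in the $2$-slope theorem of~\cite{KMSS} cannot be saved. The proof shows that every face of every $1$-planar drawing of these graphs has at most three vertices. It combines an averaging argument over subdivisions of $K_{3,3}$ with the fact that a cycle of length $\ell$ is crossed at most $\ell$ times. The latter fact also underlies the separating-cycle tests used in $1$-planarity solvers; see~\cite{Pupyrev}.

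Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Input graphs are simple. In a $1$-planar drawing, edges cross transversally, and adjacent edges do not cross. The \emph{faces} of a drawing are the connected regions of its complement. We measure slopes as angles with the $x$-axis. A \emph{port} of a vertex is one of the two directions of an allowed slope at that vertex. We write $G[A]$ for the subgraph induced by $A$.

We use three classical facts.
\begin{itemize}
\item Two closed curves in general position cross an even number of times.
\item In every drawing of a subdivision of $K_{3,3}$, some two paths that represent vertex-disjoint edges of $K_{3,3}$ cross~\cite{Hanani,Tutte}.
\item All embeddings of a $3$-connected planar graph in the sphere have the same facial cycles~\cite{Whitney}.
\end{itemize}

\section{1-bend drawings with three slopes}\label{sec:upper}

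We first treat a $2$-connected subcubic $1$-planar graph $G=(V,E)$. Fix a drawing of $G$ on the sphere that has the fewest crossings among those in which each edge is crossed at most once. Adjacent edges do not cross in it, since such a crossing could be removed by exchanging the initial parts of the two edges.

\subsection{The skeleton}

At each crossing, join the four endpoints in cyclic order by four new edges that closely follow the crossing edges. Then delete the two crossing edges. This leaves a quadrilateral face, which we call a \emph{kite}; the deleted edges are its \emph{diagonals}. The resulting plane multigraph $H$ on $V$ is the \emph{skeleton}. It is $2$-connected, because $G$ is and because a diagonal can be bypassed on either side of its kite. The kites at a vertex correspond bijectively to its crossed edges.

A \emph{shore} is a set $A\subset V$ such that $H[A]$ and $H[V\setminus A]$ are nonempty and connected. The edges of $H$ that leave a shore form a cycle in the dual graph. Hence they are crossed by a simple closed curve $\gamma$ that visits each face at most once, and the vertices of $A$ are consecutive on each face.

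A \emph{contact} of $A$ is an uncrossed edge of $G$ with exactly one end in $A$, or a kite with vertices both in and outside $A$. A contact is \emph{double} if it is a kite with exactly two vertices in $A$. A kite $(\tau,v,b,v')$ is \emph{fresh} for $A$ if $\tau$ is its only vertex in $A$. We then call $v$ and $v'$ its \emph{flanks}.

\begin{lemma}\label{lem:skeleton}
\begin{enumerate}[label=(\roman*)]
\item Opposite vertices of a kite lie on no other common face of $H$.
\item Every shore has at least two contacts, and at least three if one is double.
\item Let $A$ be a shore, let $R=V\setminus A$, and let $v,v'$ be the flanks of a fresh kite. If neither is a cutvertex of $H[R]$, then $H[R]-\{v,v'\}$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If the other face is not a kite, reroute the diagonal through it. If it is a kite, the two vertices are consecutive on it because $G$ is simple, and we reroute the diagonal along that side. In both cases we save a crossing.

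(ii) If no contact is double, the contacts correspond to the edges of $G$ that leave the shore, and there are at least two of these. Suppose now that there are at most two contacts and that one is double. Route $\gamma$ so that it meets the drawing of $G$ in one point per contact, namely in the crossing point when the contact is double. Reflect the disk on one side of $\gamma$, keeping these points fixed. At a double contact the two edges now touch instead of crossing, so we can save a crossing.

(iii) Suppose that $H[R]-\{v,v'\}$ is disconnected. Each of its components is adjacent to $v$, and $v$ is not adjacent to $v'$ in $H$ by (i). Thus at least two angles at $v$ lie between edges to different components. As $v$ is not a cutvertex, these angles belong to different faces of $H[R]$, and both faces contain $v'$. The connected set $A$ lies in a single face of $H[R]$, together with the kite. The other face is a face of $H$, contradicting (i).
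\end{proof}

\subsection{The ordering}

Let $t$ and $s$ be two vertices on a face of $H$ that is not a kite, and regard this face as the outer face. We will grow a shore $U$ from $\{t\}$ to $V\setminus\{s\}$. Put $R=V\setminus U$. An edge of $G$ is \emph{open} if it has exactly one end in $U$. A vertex of $R$ is \emph{exposed} if it has a neighbor in $U$ in the skeleton. It is \emph{removable} if it is neither $s$ nor a cutvertex of $H[R]$. Adding an exposed removable vertex to $U$ gives another shore. Fresh kites always refer to $U$.

\begin{lemma}\label{lem:next}
If $|R|\ge2$, then at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Some exposed removable vertex has an open edge.
\item Both flanks of some fresh kite are removable and have no open edge.
\item The shore $U$ has exactly two contacts, and both are fresh kites with $s$ as a flank. In each of them, the other flank is removable and has no open edge. The vertex $s$ has no open edge either.
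\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (a) and (b) fail. Let $v$ be exposed and removable. Then $v$ has no open edge, so every edge of $H$ from $v$ to $U$ is a side of a kite $(\tau,v,b,v')$ with $\tau\in U$ and $v'\in R$. The vertices of $U$ are consecutive on this kite, so it is fresh. Its flank $v'$ is exposed, and hence not removable, as otherwise (a) or (b) would hold.

For a cutvertex $c\ne s$ of $H[R]$, let $Z(c)$ be the set of vertices that $c$ separates from $s$ in $H[R]$. Put $Z(s)=R\setminus\{s\}$. Among $s$ and the exposed cutvertices, choose $c$ with $|Z(c)|$ minimum. Then every exposed vertex of $Z(c)$ is removable. Let $Z\subseteq Z(c)$ be a component of $H[R]-c$. Since $H$ is $2$-connected, every component of $H[R]-c$ contains an exposed vertex.

Consider a kite that meets both $Z$ and $U$. Its vertices in $R$ form a path with exposed ends. One end lies in $Z$, since otherwise both ends would equal $c$. By the first paragraph, the kite is a fresh kite $(\tau,v,b,v')$ with $v\in Z$ and $v'\notin Z(c)$. The path $v,b,v'$ therefore contains $c$. This leaves three types of contacts of $Z$:
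\begin{enumerate}[label=\arabic*.]
\item an uncrossed edge from $c$ to $Z$, or a kite consisting of $c$ and three vertices of $Z$;
\item a fresh kite with $v,b\in Z$ and $v'=c$;
\item a fresh kite with $v\in Z$, $b=c$, and $v'$ in the component $R_0$ of $H[R]-c$ that contains $s$.
\end{enumerate}
Different contacts use different edges of $G$ at $c$, and there is a contact of type~2 or~3. Moreover, $c$ is exposed: this holds by choice if $c\ne s$, and for $c=s$ there is no contact of type~3, so there is one of type~2. Hence $Z$ is a shore.

Suppose that there is a contact of type~3. Then $Z\cup\{c\}$ is also a shore, and this kite is a double contact of it. By Lemma~\ref{lem:skeleton}(ii), $Z\cup\{c\}$ has at least three contacts. Each uses a different edge of $G$ at $c$, and none is of type~1. As $c$ has degree at most $3$, the set $Z$ has no contact of type~1.

Now add the diagonal $(v,v')$ of this kite to $H$. In the resulting plane graph, $Z$, $R_0$, and $U$ are connected, pairwise adjacent, and adjacent to $c$. By planarity, the edges from $c$ to these three sets form three intervals around $c$. A contact of type~2 occupies an angle at $c$ between $Z$ and $U$, and one of type~3 occupies an angle between $Z$ and $R_0$. So there is at most one contact of each type. Since type~2 is double for $Z$, this contradicts Lemma~\ref{lem:skeleton}(ii).

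Thus there is no contact of type~3, and there is one of type~2. By Lemma~\ref{lem:skeleton}(ii), all three edges of $G$ at $c$ belong to contacts of $Z$. Hence $c$ has no open edge, and all its neighbors in $H$ lie in $Z\cup U$. It follows that $R=Z\cup\{c\}$ and $c=s$. The contacts of $U$ are exactly the kites of type~2, so there are at least two of these. There are at most two, because the edges from $s$ to $Z$ and to $U$ form two intervals around $s$. This is (c).
\end{proof}

Let $\gamma$ be the closed curve of the shore $U$. We route it so that it crosses each open edge once and no other edge of $G$, and so that a crossing lies on the side of $U$ exactly when at least three vertices of its kite lie in $U$. Starting in the outer face and following $\gamma$ in a fixed direction, we obtain a list $L$ of the open edges.

\begin{lemma}\label{lem:update}
Let $z$ be exposed and removable. Adding $z$ to $U$ changes the list as follows:
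\[
L_1,\ e_l,\ g_l,\ B,\ g_r,\ e_r,\ L_2
\qquad\longrightarrow\qquad
L_1,\ g_l,\ N,\ g_r,\ L_2 .
\]
Here $e_l$, $e_r$, and the members of $B$ are the open edges at $z$, and $N$ lists the other edges at $z$. The sublist $B$ may be empty, and each of the pairs $e_l,g_l$ and $g_r,e_r$ may be absent. The two edges of each pair cross, and these are the only crossings that move to the side of $U$. If $z$ is a flank of a fresh kite, then the two diagonals of this kite are consecutive in the new list.
\end{lemma}
\begin{proof}
Since $H[U]$ and $H[R]-z$ are connected, the edges of $H$ from $z$ to $U$ form an interval around $z$. A face between two consecutive edges of this interval has no vertex in $R\setminus\{z\}$, so it is not the outer face. Thus $\gamma$ crosses these edges consecutively, and all open edges that it meets along this stretch end at $z$. They form $B$. The new curve is obtained by moving this stretch to the other side of $z$.

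It remains to consider the two faces at the ends of the interval. Only kites among them matter. If such a kite has two vertices in $U$, then $\gamma$ meets both diagonals, and the one that ends at $z$ is farther from the interval. This gives a pair $e_l,g_l$ or $g_r,e_r$. If the kite is fresh, its open diagonal stays in the list, and the diagonal at $z$ is inserted next to it.
\end{proof}

\subsection{The construction}

We use the slopes $0$, $\pi/3$, and $2\pi/3$, and call the six ports E, NE, NW, W, SW, and SE. We draw from top to bottom and maintain a horizontal line $\ell$ with the following properties.
\begin{enumerate}[label={\bf P\arabic*}]
\item The vertices of $U$ and the edges between them are drawn above $\ell$, with at most one bend per edge.
\item Each open edge is drawn as a \emph{ray}, that is, a straight segment from the SW or SE port of its end in $U$ down to $\ell$. The rays meet $\ell$ at distinct points, in the order $L$ from left to right.
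\item The crossings drawn so far are exactly those on the side of $U$.
\end{enumerate}
As an exception, one open edge $(w,s)$ may be \emph{postponed}. It stays in $L$, but neither it nor its crossing is drawn until the end. We require that the half-line going west from $w$ crosses the edge that crosses $(w,s)$ in $G$, if there is one, and meets nothing else.

Each step places one or two vertices on $\ell$. It then lowers $\ell$ and extends the rays, by so little that no two rays meet. In particular, the half-line of a postponed edge is not affected by later steps.

\paragraph{The first vertices.}
We distinguish three cases.

\noindent\textbf{Case 1.} $G$ has a vertex $t$ of degree $2$, which may be prescribed. Choose a face at $t$ that is not a kite, and another vertex $s$ on it. Set $U=\{t\}$ and draw two rays from $t$.

\noindent\textbf{Case 2.} $G$ is cubic and has an uncrossed edge $(t,s)$. Take a face at this edge as the outer face. Set $U=\{t\}$, postpone $(t,s)$, and draw the other two edges at $t$ as rays.

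\noindent\textbf{Case 3.} $G$ is cubic and all its edges are crossed. We first find a vertex $v$ such that $H-\{v,w\}$ is connected for every neighbor $w$ of $v$ in $H$. If no two adjacent vertices separate $H$, any vertex will do. Otherwise, let $Z$ be a smallest component of $H-\{y,z\}$ over all adjacent separating pairs $y,z$, and take $v\in Z$. For each neighbor $w$ of $v$, the set $V\setminus(Z\cup\{w\})$ is connected in $H$. If $H-\{v,w\}$ were disconnected, it would thus have a component inside $Z\setminus\{v\}$, contrary to the choice of $Z$.

Let $(t,s,b,v)$ be a kite at $v$, and let the outer face be the other face at its side $(t,s)$. Direct $\gamma$ so that $(t,b)$ comes first in the list for $U=\{t\}$. By the choice of $v$, and by Lemma~\ref{lem:skeleton}(iii) applied to the shore $\{v\}$, we can add $v$ and then $b$ to $U$. By Lemma~\ref{lem:skeleton}(i), consecutive vertices of the kite are not adjacent in $G$.

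Let $(t,b)$ leave $t$ westward and then bend down, and draw the other two edges at $t$ as rays. On the next level, place $v$ between $(t,b)$ and these two rays. Postpone $(v,s)$ and draw the other two edges at $v$ as rays. On the level after that, place $b$ on the slanted segment of $(t,b)$ and draw its other two edges as rays. By Lemma~\ref{lem:update}, P1--P3 hold for $U=\{t,v,b\}$.

\paragraph{The intermediate vertices.}
While $|R|\ge2$, we apply Lemma~\ref{lem:next}.

In case (a), let $z$ be the given vertex and use the notation of Lemma~\ref{lem:update}. If $B$ is nonempty, place $z$ where the ray of an edge of $B$ meets $\ell$. If $z$ has three open edges, we choose the middle one, which belongs to $B$. If $B$ is empty, place $z$ in the gap between rays that corresponds to the position of $B$. At most one further open edge at $z$ lies on each side of $z$. Bend each such edge at $\ell$ and continue it horizontally to $z$. These horizontal segments cross exactly the rays of $g_l$ and $g_r$, as far as these edges are present and not postponed. Since $z$ has an open edge, $N$ has at most two members, and we draw them as rays.

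In case (b), let $(\tau,v,b,v')$ be the kite, named so that $\gamma$ crosses $(\tau,v)$ first. By Lemma~\ref{lem:skeleton}(iii), we can add $v$ and then $v'$ to $U$. After $v$ is added, the only open edge at $v'$ is $(v,v')$. So Lemma~\ref{lem:update}, applied twice, shows that the other edges at $v$ are inserted directly before $(\tau,b)$, and those at $v'$ directly after it. Place $v$ and $v'$ on $\ell$, just left and just right of the ray of $(\tau,b)$. Join them by a horizontal segment, and draw their other edges as rays.

In case (c), no edge is postponed yet, because $s$ has no open edge. There are exactly two rays. Let $(\tau,s,b,v)$ be the kite of the left one. The curve $\gamma$ enters this kite from the outer face. The outer face contains $s$, so it does not contain $v$ by Lemma~\ref{lem:skeleton}(i). Hence $\gamma$ enters through $(\tau,s)$ and leaves through $(\tau,v)$. We add $v$ to $U$ and place it between the two rays. We postpone $(v,s)$ and draw the other edges at $v$ as rays. The half-line going west from $v$ crosses only $(\tau,b)$, as required.

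In all three cases, P1--P3 are restored.

\paragraph{The last vertex.}
Now $R=\{s\}$, and all open edges end at $s$. If no edge is postponed, we place $s$ as in case (a), with $B=L$.

Otherwise, let $(w,s)$ be the postponed edge. One or two rays remain. Continue the left ray from $\ell$ in direction SW, bending it if necessary, and place $s$ on it far down. Extend the other ray, if any, to the height of $s$, and continue it westward to $s$. If $s$ is far enough down, the half-line from the NW port of $s$ passes to the left of the rest of the drawing. Draw $(w,s)$ along this half-line up to the height of $w$, and then eastward to $w$. This creates exactly the postponed crossing, if there is one.

We have obtained a $1$-bend drawing of $G$ with the same pairs of crossing edges as the drawing we started from. In Case~1, the vertex $t$ is its highest point.

\begin{theorem}\label{thm:upper}
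Every subcubic $1$-planar graph has a $1$-bend $1$-planar drawing with slopes in $\{0,\pi/3,2\pi/3\}$. Its vertex resolution and its crossing resolution are at least $\pi/3$.
\end{theorem}
\begin{proof}
We may assume that the graph is connected. Deleting all bridges leaves pieces that are single vertices or $2$-connected, and the bridges arrange these pieces in a tree. Root the tree, draw the root piece, and proceed from parents to children.

Let $(c,t)$ be a bridge with $c$ already drawn. Then $t$ is either a piece by itself or has degree $2$ in its piece. In the latter case, draw the piece by Case~1. In both cases the half-line from the NE port of $t$ meets the piece only in $t$. Draw the bridge as a short segment from a free port of $c$. Attach a sufficiently small copy of the piece, rotated by a multiple of $\pi/3$ so that this half-line runs along the bridge. This creates no new crossing and no new slope.

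The bounds on the resolution follow because edges at a vertex use different ports and crossing segments have different slopes.
\end{proof}

By an affine transformation, any three slopes can be prescribed.

\section{A lower bound for all embeddings}\label{sec:lower}

Throughout this section, $k$ is a sufficiently large integer, and all implicit constants are absolute.

\subsection{The graph}

Subdivide each facet of the regular icosahedron into $k^2$ equilateral triangles. We call the vertices of this triangulation \emph{nodes}. The twelve nodes of degree $5$ are the \emph{poles}; all other nodes have degree $6$. Let $Q$ be the medial graph, obtained by joining the midpoints of the three sides in each triangle. Its faces, which we call \emph{cells}, are a triangle inside each triangle and a hexagon or pentagon around each node. Any two cells meet in at most a vertex or an edge, so $Q$ is $3$-connected.

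Put a new vertex, called a \emph{corner}, on each edge of $Q$, and regard the vertices of $Q$ as crossings. This gives a drawing of vertex-disjoint cycles, called \emph{rings}, in which every edge is crossed exactly once. A corner is \emph{at} a node if it lies on the cell of that node. We now add \emph{connectors}, where a \emph{tripod} is a new vertex with three incident edges.
\begin{itemize}
\item In a hexagon with corners $q_1,\dots,q_6$ in cyclic order, add a tripod on $q_1,q_3,q_5$ and a tripod on $q_2,q_4,q_6$.
\item In a pentagon with corners $q_1,\dots,q_5$ in cyclic order, add the edge $(q_1,q_3)$ and a tripod on $q_2,q_4,q_5$.
\end{itemize}
Let $G_k$ be the resulting cubic graph. In a hexagon, the connectors can be drawn with two crossings on four different edges. In a pentagon, they can be drawn with one crossing. This gives a $1$-planar drawing $\Gamma_0$ of $G_k$. The \emph{mate} of a ring edge is the edge that crosses it in $\Gamma_0$.

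\paragraph{Families and rhombi.}
For each of the six pairs $\pm u$ of antipodal poles, the ten facets that avoid $\pm u$ form a \emph{belt}. The belt consists of $k$ parallel strips of triangles, and the midline of each strip is a ring with $10k$ edges. These $k$ rings form the \emph{family} of $u$. The first and the last of them are \emph{extreme}. Only the strips of extreme rings contain poles.

Any two belts overlap in two antipodal \emph{rhombi} $\Pi$ and $-\Pi$, each made of two adjacent facets. Two rings from different families cross once in each of these rhombi. If $u$ is an end of the edge shared by the two facets of $\Pi$, then both facets contain $u$. Hence
\begin{equation}\label{eq:sep}
\text{every ring of the family of $u$ separates $\Pi$ from $-\Pi$.}
\end{equation}

\paragraph{Links.}
In a rhombus, two families $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$ form a grid. We use affine coordinates in which $X_i$ crosses $Y_j$ at $(i,j)$, and we measure distances in the maximum norm. The part of $Y_j$ inside the rhombus is its \emph{passage}. Number its corners $y_1,\dots,y_{2k}$ so that $X_i$ crosses $(y_{2i-1},y_{2i})$, and let $y_0$ and $y_{2k+1}$ be the next corners outside the rhombus.

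The crossing $(i,j)$ is the midpoint of a side shared by two triangles. At each of the two nodes opposite this side, $X_i$ and $Y_j$ have corners that are two apart in the cyclic order. Unless the node is a pole, these corners belong to one tripod and are joined by a path of length $2$, which we call a \emph{link}. Both links exist if $X_i$ or $Y_j$ is not extreme, and they end on $Y_j$ at $y_{2i-2}$ and $y_{2i+1}$. The two links and three edges of each ring then form a $10$-cycle, the \emph{bow} of $X_i$ and $Y_j$. The three corners of a tripod in a hexagon belong to three different families.

\begin{lemma}\label{lem:conn}
The graph $G_k$ is $3$-connected, and $G_k-V(X)$ is connected for every ring $X$.
\end{lemma}
\begin{proof}
A non-extreme ring is joined to each ring of another family by four edge-disjoint links. This gives the second claim. As $G_k$ is cubic, it remains to exclude a nonempty edge cut of size at most $2$. If the cut contains no ring edge, then all rings lie on one side, and so do all tripods. Otherwise the cut consists of two edges of one ring $X$. This is impossible, since every corner of $X$ has a neighbor in the connected graph $G_k-V(X)$.
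\end{proof}

\subsection{The 1-planar drawings of $G_k$}

Let $\Gamma$ be any $1$-planar drawing of $G_k$. For a ring $X$, let $S(X)$ be the set of mates of its edges. Let $C(X)$ be the set of edges of $G_k-V(X)$ that cross $X$ in $\Gamma$, and let $D(X)$ be the symmetric difference of $S(X)$ and $C(X)$. We call $X$ \emph{correct} if $C(X)=S(X)$, and we define its \emph{defect} as $\delta(X)=|S(X)\setminus C(X)|$. By $1$-planarity,
\[
|C(X)|\le 10k=|S(X)|,\qquad\text{and so}\qquad |D(X)|\le2\delta(X).
\]
Since two closed curves cross an even number of times, we have the following \emph{parity rule}: every closed walk in $G_k-V(X)$ uses each of the sets $S(X)$, $C(X)$, and $D(X)$ an even number of times.

We will show that all rings are correct. The first step is an approximate statement. Put $m=\lfloor\sqrt k\rfloor$. A crossing $(i,j)$ in a rhombus is \emph{retained} if $3m\le i,j\le k-3m$ and, in $\Gamma$, an edge of $X_i$ crosses an edge of $Y_j$ such that both edges lie within distance $2m$ of $(i,j)$ in $\Gamma_0$.

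\begin{lemma}\label{lem:retained}
All but $O(k^2/\log k)$ of the crossings between rings in $\Gamma_0$ are retained.
\end{lemma}
\begin{proof}
Fix one of the $30$ rhombi; all distances below refer to $\Gamma_0$. Only $O(k^{3/2})$ crossings violate $3m\le i,j\le k-3m$. Call any other crossing \emph{lost} if it is not retained. At each crossing, fix one of its links.

Let $(i,j)$ be lost, and let $r_0\le r\le m$ for a sufficiently large constant $r_0$. Take the \emph{rows} $X_{i+ar}$ and the \emph{columns} $Y_{j+br}$ for $a,b\in\{-1,0,1\}$, together with their nine links. Trim each row and column to the path between its two outer links. This gives a subdivision of $K_{3,3}$ whose branch vertices are the ends of the middle links on the rows and columns. The path $P_{ab}$ from the branch vertex of row $a$ to that of column $b$ stays within distance $O(1)$ of the polyline
\[
(i+ar,\,j),\quad(i+ar,\,j+br),\quad(i,\,j+br).
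\]

In $\Gamma$, two paths $P_{ab}$ and $P_{a'b'}$ with $a\ne a'$ and $b\ne b'$ cross. Their polylines are at distance at least $r$, unless the paths are $P_{a0}$ and $P_{0b}$ with $a,b\ne0$. In this exceptional case, one path runs along $Y_j$ and the other along $X_i$, apart from their links, and each link is at distance at least $r-O(1)$ from the other path. The parts on $X_i$ and $Y_j$ do not cross in $\Gamma$, because $(i,j)$ is lost. So in every case we find two edges that cross in $\Gamma$ and whose distance $d$ satisfies $r/2\le d\le3r$. We charge $1/r$ to this crossing of $\Gamma$. Summing over $r$, each lost crossing distributes a charge of $\Omega(\log k)$.

We claim that each crossing of $\Gamma$ receives charge $O(1)$. If both its edges lie on rows, then these rows are different, and their indices differ by $r$ or $2r$. This leaves $O(1)$ choices for $(r,i)$ and $O(r)$ choices for $j$, so the charge is $O(1)$. The case of two columns is symmetric. Otherwise, one edge determines a row and the other a column, where a link edge determines both. For each $r$ there are then $O(1)$ choices for $(i,j)$, and $\sum_{d/3\le r\le2d}1/r=O(1)$.

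Since $\Gamma$ has $O(k^2)$ crossings, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:most}
All but $o(k)$ rings have defect $o(k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:retained}, all but $O(k/\sqrt{\log k})$ rings contain only $O(k/\sqrt{\log k})$ crossings that are not retained. It suffices to show that a ring $X$ with $h$ such crossings has defect $O(h)$.

For each retained crossing of $X$, choose the edge of $C(X)$ on the corresponding passage that the definition provides, and call it \emph{regular}. There are $10k-h$ regular edges, at most one on each passage. Hence at most $h$ edges of $C(X)$ are not regular.

Suppose that a regular edge $g$ on $Y_j$ is not in $S(X)$, and write $X=X_i$. The bow of $X_{i'}$ and $Y_j$ contains the path from $y_{2i'-2}$ to $y_{2i'+1}$. So $g$ lies in such a bow with $i'\ne i$. This bow avoids $X$, and $g$ is its only regular edge. By the parity rule, it also contains an edge of $C(X)$ that is not regular. Every edge lies in $O(1)$ bows, so there are $O(h)$ such edges $g$.
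\end{proof}

\begin{lemma}\label{lem:stable}
Let $X$ be a ring with $\delta(X)\le k/3$. Then $C(X)$ consists of exactly two edges of each ring of the other five families. If $X$ is not extreme, then it is correct.
\end{lemma}
\begin{proof}
Let $Y$ be a ring of another family. The two edges of $S(X)$ on $Y$ lie in antipodal rhombi and split $Y$ into two arcs. Each ring $Z$ of the family given by~\eqref{eq:sep} crosses both arcs in $\Gamma_0$. If $Z$ is not extreme, two links and a path along $Z$ form a path from one arc to the other that avoids $X$. These $k-2$ paths are edge-disjoint, and $|D(X)|\le2k/3$. So one of them avoids $D(X)$.

The ends of this path split $Y$ into two paths. By the parity rule, each contains an even number of edges of $D(X)$. Each also contains exactly one edge of $S(X)$, and therefore an odd number of edges of $C(X)$. Thus each of the $5k$ rings $Y$ has at least two edges in $C(X)$. Since $|C(X)|\le10k$, the first claim follows.

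Now let $X=X_i$ be non-extreme. Each edge $(y_{2i-1},y_{2i})$ of $S(X)$ has one end linked to $X_{i-1}$ and the other linked to $X_{i+1}$. By the first claim, neither these two rings nor the links contain an edge of $C(X)$. So for any two edges of $S(X)$ there is a closed walk in $G_k-V(X)$ that uses each of them once and otherwise avoids $C(X)$. By the parity rule, $C(X)$ contains all edges of $S(X)$ or none. As $\delta(X)\le k/3$, it contains all.
\end{proof}

Next we record how a correct ring constrains the other crossings.

\begin{lemma}\label{lem:side}
Let $Z$ be a correct ring. If two edges of $G_k-V(Z)$ cross in $\Gamma$, then in $\Gamma_0$ they lie entirely on the same side of $Z$.
\end{lemma}
\begin{proof}
The two edges cross each other, so neither is in $C(Z)=S(Z)$. Join them by a path in $G_k-V(Z)$, and close this path in $\Gamma$ through their crossing. The closed curve crosses $Z$ an even number of times. Hence the path has an even number of edges in $S(Z)$.
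\end{proof}

\begin{lemma}\label{lem:all}
Every ring has defect $o(k)$, and every non-extreme ring is correct.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:most} and~\ref{lem:stable}, all but $o(k)$ rings are correct. Let $X$ be any ring. Let $f$ be an edge of $X$, and let $e$ be its mate, on a ring $Y$. Let $Z_1$ and $Z_2$ be the rings that cross the two edges of $Y$ adjacent to $e$ in $\Gamma_0$. Except for the ten choices of $f$ whose crossing lies on an edge of the icosahedron, $Z_1$ and $Z_2$ are consecutive rings of a third family, and $e$ and $f$ lie between them. Each of $Y,Z_1,Z_2$ crosses $X$ at $f$ or at an edge adjacent to $f$, so each ring plays these roles for only $O(1)$ edges $f$. Hence, for all but $o(k)$ edges $f$, we are in this situation and $Y,Z_1,Z_2$ are correct.

For such an edge $f$, some edge $e^*$ of $Y$ crosses $f$ in $\Gamma$. By Lemma~\ref{lem:side}, $e^*$ lies between $Z_1$ and $Z_2$ in $\Gamma_0$. Only two edges of $Y$ do so: the edge $e$, and an edge in the antipodal rhombus of the families of $Y$ and $Z_1$. By~\eqref{eq:sep}, a whole family separates the latter edge from $e$ and $f$. This family contains a correct ring, so $e^*=e$ by Lemma~\ref{lem:side}.

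Thus $\delta(X)=o(k)$, and Lemma~\ref{lem:stable} gives the second claim.
\end{proof}

\begin{lemma}\label{lem:extreme}
Every extreme ring is correct.
\end{lemma}
\begin{proof}
Let $X$ be extreme, and let $X^-$ be its neighbor in its family. By Lemmas~\ref{lem:stable} and~\ref{lem:all}, $C(X)$ contains no connector edge and no edge of $X^-$.

One boundary of the strip of $X$ consists of five edges of the icosahedron. Let $w_0,\dots,w_k$ be the nodes along one of them, so that $w_0$ and $w_k$ are poles. Let $X^*$ be the extreme ring that runs along the other side of this edge. For $0<h<k$, two edges of $S(X)$ end in corners at $w_h$, and their other ends are linked to $X^-$. These two corners belong to one tripod, whose third corner lies on $X^*$.

For $1\le h\le k-2$, the corners of $X^*$ at $w_h$ and $w_{h+1}$ are joined by two edges of $X^*$ whose mates lie on non-extreme rings. Those rings are correct, so the two edges are not in $C(X)$. As in Lemma~\ref{lem:stable}, the parity rule shows that $C(X)$ contains all or none of the $2k-2$ edges of $S(X)$ at $w_1,\dots,w_{k-1}$. As $\delta(X)=o(k)$, it contains all.

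Call a corner \emph{polar} if it is at a pole. We have shown that every ring edge without a polar end is crossed in $\Gamma$ by the ring of its mate. Hence $D(X)$ consists of ring edges with a polar end. By the parity rule, $D(X)$ is an edge cut of $G_k-V(X)$. Deleting all polar corners and the tripods on them leaves this graph connected, since each remaining part of a ring is linked to a non-extreme ring. So one side of the cut consists only of deleted vertices. We call these vertices \emph{wrong for $X$}. They have two properties.
\begin{enumerate}[label=(\roman*)]
\item If two corners outside $X$ belong to the same connector, then both or neither are wrong for $X$. Indeed, $D(X)$ contains no connector edge.
\item A polar corner $q$ can be wrong for $X$ only if $X$ contains one of the two corners next to $q$ on its pentagon. To see this, let $Y$ be the ring of $q$. Both edges of $Y$ at a wrong corner lie in $D(X)$. Such a corner contributes $0$ to $|C(X)\cap E(Y)|-|S(X)\cap E(Y)|$ if it is next to a corner of $X$, and $2$ otherwise. By Lemma~\ref{lem:stable}, this difference is $0$.
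\end{enumerate}

Suppose that some corner is wrong for $X$. Relabel the corners of its pentagon cyclically as $p_0,\dots,p_4$, so that $p_0$ is wrong and $p_1$ lies on $X$. These five corners lie on five different extreme rings. Let $X'$ be the ring of $p_4$. The edge at $p_0$ that belongs to $S(X')$ lies in $D(X)\setminus S(X)$, so it is crossed by $X$ and not by $X'$. Hence $p_0$ is also wrong for $X'$.

By the choice of the connectors, $p_0$ shares its connector with $p_2$ or with $p_3$. By (i), this corner is wrong for both $X$ and $X'$. But it is not next to both $p_1$ and $p_4$, which contradicts (ii). So $D(X)$ is empty.
\end{proof}

\begin{lemma}\label{lem:faces}
Every face of $\Gamma$ is incident to at most three vertices.
\end{lemma}
\begin{proof}
All rings are correct. So if $e$ lies on $Y$ and its mate lies on $X$, then $e$ is crossed in $\Gamma$ by one of the two edges of $S(Y)$ on $X$. By~\eqref{eq:sep} and Lemma~\ref{lem:side}, it is crossed by its mate. Thus the rings in $\Gamma$, with their crossings regarded as vertices, form an embedding of a subdivision of $Q$. By Whitney's theorem, it has the same cells as $\Gamma_0$.

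Every ring edge is already crossed, so each connector stays inside one cell. Two edges of $Q$ lie on at most one common cell. Hence each connector lies in its original cell, and we can examine the cells one by one.

A triangular cell is a face with three vertices.

In a pentagon, the center $c$ of the tripod lies on the same side of $(q_1,q_3)$ as $q_4$ and $q_5$, since otherwise $(q_1,q_3)$ would be crossed twice. So the only crossing is between $(c,q_2)$ and $(q_1,q_3)$. The faces have the vertex sets
\[
\{q_1,q_2\},\ \{q_2,q_3\},\ \{q_3,q_4,c\},\ \{q_4,q_5,c\},\ \{q_5,q_1,c\}.
\]

In a hexagon, the tripod on $q_1,q_3,q_5$, with center $c$, divides the cell into three sectors. By symmetry, we may assume that the other center $c'$ lies in the sector of $q_2$. Then $(c',q_2)$ is uncrossed, $(c',q_4)$ crosses $(c,q_3)$, and $(c',q_6)$ crosses $(c,q_1)$. The faces have the vertex sets
\[
\{c,c'\},\ \{q_1,q_2,c'\},\ \{q_2,q_3,c'\},\ \{q_3,q_4\},\ \{q_4,q_5,c\},\ \{q_5,q_6,c\},\ \{q_6,q_1\}.
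\]
\end{proof}

\begin{theorem}\label{thm:lower}
For all sufficiently large $k$, every $1$-bend $1$-planar drawing of the $3$-connected cubic $1$-planar graph $G_k$ uses at least $3$ slopes.
\end{theorem}
\begin{proof}
Suppose that $2$ slopes suffice. After an affine transformation, all segments are horizontal or vertical. Each side of the bounding box of the drawing contains a vertex or a bend. At such a bend, one of the two segments runs along that side and ends in a vertex, because the edge has no second bend. So each side contains a vertex. No vertex lies on two sides, since only two ports would be available for its three edges. Hence the outer face has at least four vertices, contradicting Lemma~\ref{lem:faces}.
\end{proof}

\begin{corollary}
The class of subcubic $1$-planar graphs and the class of $3$-connected cubic $1$-planar graphs both have $1$-bend $1$-planar slope number exactly~$3$.
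\end{corollary}

\section{Open problems}\label{sec:open}

We close with three questions. (1) The proof of Theorem~\ref{thm:lower} needs a very large $k$. How small can a cubic $1$-planar graph that requires $3$ slopes be? (2) Our construction may place consecutive levels very close together. Can Theorem~\ref{thm:upper} be achieved in polynomial area? (3) What is the exact $1$-bend $1$-planar slope number for maximum degree~$4$?

\end{document}
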